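# Cooling a spin ensemble below the radiative limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spins coupled to a microwave resonator can be cooled by cooling the resonator field, as Albanese *et al.* have demonstrated. The spins then reach at best the field temperature. Because the internal losses of the resonator are hot, their residual excitation falls only as $C^{-1/2}$ with the single-spin cooperativity $C$, even with a lossless line and a load at zero temperature. Here we determine how far the same spins can be cooled by an arbitrary quantum controller acting on the resonator. We prove that the optimal excitation is of order $1/C$, which asymptotically halves the best radiative spin temperature. Any number of spins with distinct couplings can reach this order simultaneously. The optimum requires entanglement between spin and controller: without it, the best order is $\ln C/C$. The latter is reached with a linear amplifier and feedback pulses, needs no cold load, and has no floor set by line losses. The results are theoretical and assume fast, ideal control.

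---

A system that only exchanges heat with its surroundings cannot become colder than the coldest of them. For an electron spin in a solid, the Purcell effect [2,3] can make the field of a microwave resonator the dominant reservoir, so that a cold field polarises the spin [4,5]. Albanese *et al.* realised this by connecting a resonator at 0.85 K to a cold load [1]. Bismuth donors reached 350 mK, a polarisation gain $\eta=2.3$ limited by warm losses in the line. Resonator modes can also be cooled parametrically [6] or by optically pumped spins [7], and Purcell relaxation has recently been used to pump the hyperfine levels of donors [8]. In each case the resonator serves as a heat bath, and a transition relaxing into it can at best reach its temperature.

This sets a limit that no improvement of the load can remove. Let the lattice and the internal losses be at temperature $T$, with occupation $n=1/(e^{\hbar\omega_0/kT}-1)>0$ at the resonator frequency $\omega_0$. Define

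$$C=\frac{4g^2}{\kappa_\text{int}\Gamma_\text{phon}},$$

where $g$ is the spin-photon coupling, $\kappa_\text{int}$ the internal loss rate and $\Gamma_\text{phon}$ the rate of spontaneous phonon emission. Damping the resonator into a cold reservoir cools the field but also weakens the Purcell effect. At the best compromise, the probability $\varepsilon=(1-p)/2$ that a spin is excited, $p$ being its polarisation, is

$$\varepsilon_\text{rad}=\frac{2n}{4n+1+\sqrt{1+C}}\simeq\frac{2n}{\sqrt C}. \tag{1}$$

A line with absorption $\alpha$ at temperature $T$ adds a floor, $\varepsilon\ge\alpha n/(2\alpha n+1)$, however large $C$ is. All derivations are given in the Supplementary Information.

We ask whether any other use of the resonator can do better. Existing limits on qubit cooling constrain the strength of the coupling to an auxiliary system [9,10] or assume a field in thermal equilibrium [11]. They do not cover a lossy mode that can be prepared in arbitrary states with arbitrarily many photons. We consider $N$ spins 1/2 obeying, in the frame rotating at $\omega_0$ and with $\hbar=1$,

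$$\begin{aligned}\dot\rho={}&-i[H,\rho]+\kappa_\text{int}\big\{(n+1)\mathcal D[a]+n\mathcal D[a^\dagger]\big\}\rho\\&+\sum_j\big\{\Gamma_\downarrow\mathcal D[\sigma_-^j]+\Gamma_\uparrow\mathcal D[\sigma_+^j]\big\}\rho+\mathcal L_\text{ctrl}(t)\rho,\\ H={}&\sum_j\Big[\tfrac12\delta_j\sigma_z^j+g_j(\sigma_+^ja+\sigma_-^ja^\dagger)\Big].\end{aligned}\tag{2}$$

Here $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$ and $g_j>0$. The lattice rates are $\Gamma_\uparrow=n\Gamma_\text{phon}$ and $\Gamma_\downarrow=(n+1)\Gamma_\text{phon}$, with sum $\Gamma_\text{lat}$.

The controller may apply any Lindblad generator $\mathcal L_\text{ctrl}$, or any instantaneous channel, to the resonator and to auxiliary systems of its own. It has no direct access to the spins or to the two baths. This includes cold loads, squeezing, parametric gain, measurement and feedback. The system starts in thermal equilibrium, and $\varepsilon$ is evaluated at a time $t_f$ fixed in advance, without post-selection. We drop the index $j$ when discussing one spin of the ensemble, and take all asymptotics as $C\to\infty$ at fixed $n$.

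Our first result is that every controller, for any $N$ and $t_f$, leaves each spin with

$$\varepsilon\ \ge\ \frac{n}{106\,\big[\,n+1+\frac14(\sqrt{n+1}-\sqrt n)^2\,C\,\big]}. \tag{3}$$

The reason is that the thermal noise of the losses masks the field radiated by the spin. The controller therefore needs a minimum time to react, and lattice jumps that occur just before $t_f$ cannot all be repaired.

Our second result is that this order is attained. If the $g_j$ are all different, as they generically are in the inhomogeneous field of a micro-resonator, a single controller gives every spin at once

$$\varepsilon\ \le\ \frac{163\,(2n+1)^2}{C}+O\!\left(\frac{\ln^2C}{C^2}\right), \tag{4}$$

with constants independent of $N$. The optimal excitation is thus of order $1/C$, quadratically smaller than Eq. (1). The corresponding spin temperature is asymptotically $\hbar\omega_0/(k\ln C)$, against $2\hbar\omega_0/(k\ln C)$ for ideal radiative cooling.

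The natural way to beat Eq. (1) is to measure each spin and flip it when needed, as in feedback reset [12] and stochastic cooling [13]. This does not reach Eq. (4). A false alarm excites a spin that was already cold, so the controller must gather enough evidence to make false alarms as rare as $1/C$. That takes of order $\ln C$ measurement times, during which further jumps go uncorrected. The same logarithm is known in the filtering of classical Markov chains [14].

We avoid it by making false alarms harmless. Each spin is held in a Bell state with a partner qubit $\tilde\sigma$ inside the controller, and the three parities $Q_k=\sigma_k\tilde\sigma_k$, $k=x,y,z$, are monitored through the resonator. At time $t_f$, knowing any *one* of them is enough. Measuring $\tilde\sigma_k$ then leaves the spin in a known state, as in remote state preparation [15], and a pulse rotates it to the ground state.

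A Pauli error reverses two parities and leaves the third intact. The controller therefore never has to decide whether a jump has occurred, and simply uses the parity that looks least disturbed. If there was no jump, every choice succeeds. If there was one, the choice is wrong with a probability that decays exponentially with the age of the jump, on a time scale free of $\ln C$. Entangled probe fields have been proposed for the feedback cooling of oscillators [16], but we are not aware of an earlier use of this mechanism.

Our third result is that entanglement is necessary. If a spin remains separable from the rest of the system at all times, then

$$\varepsilon\ \ge\ \big(1-o(1)\big)\,\frac{n^2\ln C}{3C}. \tag{5}$$

This order is also attained, using linear detection only. The port, of rate $\kappa_\text{ext}=\kappa-\kappa_\text{int}$, and the line are both left at temperature $T$, and an amplifier adds $n_\text{amp}$ noise photons. A rapid train of $\pi$ pulses locks the spins along $x$. Each spin is tagged with its own random sequence of sign changes, at intervals $t_c>4/\kappa$, so that all spins are read in parallel. A final pulse sends each one to its ground state. This gives

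$$\varepsilon\le\frac{1+\ln X}{X}+\frac{\Gamma_\text{lat}t_c}{4},\qquad X=\frac{2\Gamma_\text{read}}{\Gamma_\text{lat}}>1, \tag{6}$$

where, for spin $j$,

$$\frac1{\Gamma_\text{read}}=\frac{\kappa^2\,(n+\frac12+n_\text{amp})}{2\kappa_\text{ext}(1-\alpha)\,g_j^2\,\big(1-4/\kappa t_c\big)}+t_c\sum_{k\ne j}\frac{g_k^2}{g_j^2}. \tag{7}$$

Line losses now only reduce a rate, and $\varepsilon\to0$ as $\Gamma_\text{phon}\to0$ for every $\alpha<1$. The last term of Eq. (7) is the cross-talk between spins. For $t_c$ a few times $4/\kappa$, it is negligible when the sum of all Purcell rates is well below $\kappa$.

To fix the scale, take the values quoted in Ref. [1]: $n=1.93$, $4g^2/\kappa=0.17\ \text{s}^{-1}$, $\alpha=0.23$ and $n_\text{amp}=0.75$. Assume $\kappa_\text{ext}\simeq\kappa$, $\kappa t_c\gg1$ and negligible cross-talk. At the low end of the quoted lattice rates, $\Gamma_\text{phon}=10^{-4}\ \text{s}^{-1}$, one finds $X\simeq85$ and $p\ge0.87$. This corresponds to $\eta\ge4.2$ and a spin temperature below 140 mK. At the high end, $10^{-3}\ \text{s}^{-1}$, the bound shows no gain over Ref. [1]. These numbers evaluate the model and are not a prediction for that sample, because they require lattice-limited spin locking over several minutes.

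The protocols are demanding in several ways. Both need pulses that address individual spins, which the resonator supplies in principle but which become long for large $N$ at finite power. Equation (4) also needs two ideal auxiliary qubits per spin. Static detunings are refocused, but white dephasing at rate $\Gamma_\phi$ is not. It leaves Eq. (3) unchanged and replaces $\Gamma_\text{lat}$ by $\Gamma_\text{lat}+2\Gamma_\phi$ in the derivations of Eqs. (4) and (6). The natural setting is therefore a small, highly coherent ensemble.

The constants are also far from optimised. Those of Eqs. (3) and (4) differ by a factor of about 4000 for $n\gg1$, and Eq. (6) is the better guarantee at any realistic $C$. The role of Eq. (4) is to establish the true order of the limit.

We have shown that the temperature of the resonator field does not limit the cooling of spins coupled to it. Thermal contact, unentangled control and entangled control give optimal excitations of order $C^{-1/2}$, $\ln C/C$ and $1/C$ respectively, and no controller improves on the last. The exact prefactor, and the optimum under strong dephasing or finite pulse power, remain open.

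---

## SUPPLEMENTARY INFORMATION

**Limit of thermal radiative cooling.** We use the rate model of Ref. [1], in which occupations are averages weighted by coupling rates. Let $r=\kappa_\text{int}/\kappa$. Any reservoir added to the resonator leaves $n_\text{phot}\ge rn$, and the Purcell rate is at most $rC\Gamma_\text{phon}$. The spin occupation therefore obeys

$$n_\text{spin}\ge n\,\frac{1+Cr^2}{1+Cr}\ge\frac{2n}{1+\sqrt{1+C}},$$

with equality on resonance for a zero-temperature load and $r=1/(1+\sqrt{1+C})$. Equation (1) follows from $\varepsilon=n_\text{spin}/(2n_\text{spin}+1)$. With a lossy line, $n_\text{phot}\ge rn+(1-r)\alpha n\ge\alpha n$, so $n_\text{spin}\ge\alpha n$.

**Conventions for the lower bounds.** Fix one spin and call everything else $\mathcal R$, including the other spins. The equilibrium state is a product state and is stationary under Eq. (2) while the controller is idle. We may thus prepend an idle period and take $t_f$ as large as needed.

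The differential inequalities below never use $[a,a^\dagger]=1$. They hold with the same constants in every finite truncation of the resonator and auxiliary spaces. We admit all controllers whose outcome probabilities converge when the truncation is removed.

We split the lattice generator of the chosen spin as

$$\Gamma_\text{phon}\mathcal D[\sigma_-]+\Gamma_\uparrow(\mathcal K-1),\qquad \mathcal K\rho=\tfrac12(\sigma_x\rho\sigma_x+\sigma_y\rho\sigma_y).$$

The second term describes kicks $\mathcal K$ arriving as a Poisson process of rate $\Gamma_\uparrow$. The *kick-free* evolution omits this term.

**Speed limit on polarisation.** Suppose that at time $t_f-s$ the state is $\frac{\mathbb 1}{2}\otimes\rho_{\mathcal R}$, with any $\rho_{\mathcal R}$. We show that the kick-free evolution produces a final polarisation obeying

$$p^2\le4(\Lambda+\Gamma_\text{phon})\,s,\qquad \Lambda=\frac{g^2}{\kappa_\text{int}}\big(\sqrt{n+1}-\sqrt n\big)^2. \tag{S1}$$

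The idea that noise masks a Hamiltonian lying in the span of its jump operators comes from quantum metrology [17]. Here the signal is a spin operator, which requires a different proof.

Let $A_t$ be the observable $1+z\sigma_z$, with $|z|<1$, evolved backwards from $t_f$ by the kick-free generator $\mathcal L$. Then $\dot A_t=-\mathcal L^\dagger A_t$ and $A_t\ge1-|z|$. Let $\omega_t$ be the state of $\mathcal R$ evolved forwards from $\rho_{\mathcal R}$ with the spin removed. Write $\langle\cdot\rangle$ for averages in $\frac{\mathbb 1}{2}\otimes\omega_t$, and put $Y=A_t^{-1}$ and $y=\langle Y\rangle$. Inside these averages a spin operator can be moved cyclically from one end of a product to the other.

For a Lindblad generator with jump operators $J$, direct expansion gives

$$G\equiv\mathcal L^\dagger Y+Y(\mathcal L^\dagger A_t)Y=\sum_J[J,Y]^\dagger A_t[J,Y]\ge0 .$$

Let $\mathcal L_\text{spin}$ be the part of $\mathcal L$ acting on the spin alone, and $H_\text{int}=g(\sigma_+a+\sigma_-a^\dagger)$. Then

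$$\dot y=\langle G\rangle-\langle\mathcal L_\text{spin}^\dagger Y\rangle-\langle i[H_\text{int},Y]\rangle .$$

Since $\mathcal L_\text{spin}(\mathbb 1)=-\Gamma_\text{phon}\sigma_z$, we have $\langle\mathcal L_\text{spin}^\dagger Y\rangle\le\Gamma_\text{phon}y$. Put $U=[a,Y]$ and $u=|\langle\sigma_+U\rangle|$. Cyclicity gives $\langle[\sigma_+a,Y]\rangle=\langle\sigma_+U\rangle$, so the last term has modulus at most $2gu$.

Applying the Cauchy–Schwarz inequality to $\langle\sigma_+U\rangle=\langle U\sigma_+\rangle$ in both orders gives

$$u^2\le y_1\langle U^\dagger A_tU\rangle,\qquad u^2\le y_2\langle UA_tU^\dagger\rangle,$$

where $y_1=\langle\sigma_+Y\sigma_-\rangle$ and $y_2=\langle\sigma_-Y\sigma_+\rangle$ sum to $y$. Keeping only the internal losses in $G$,

$$\langle G\rangle\ge\kappa_\text{int}u^2\Big(\frac{n+1}{y_1}+\frac n{y_2}\Big)\ge\kappa_\text{int}\big(\sqrt{n+1}+\sqrt n\big)^2\,\frac{u^2}{y}.$$

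Minimising over $u$ yields $\dot y\ge-(\Lambda+\Gamma_\text{phon})y$. An instantaneous channel $\Phi$ on $\mathcal R$ cannot decrease $y$, by Choi's inequality $\Phi^\dagger(A^{-1})\ge(\Phi^\dagger A)^{-1}$ for $A>0$ [18].

At the final time, $y=1/(1-z^2)$. At the initial time, $y\ge1/\langle A_{t_f-s}\rangle=1/(1-zp)$. Choosing $z=p/2$,

$$e^{-(\Lambda+\Gamma_\text{phon})s}\le\frac{1-p^2/2}{1-p^2/4}\le1-\frac{p^2}{4},$$

which implies Eq. (S1). Pure dephasing annihilates $\mathbb 1$ and does not change the argument.

**Lower bound for an arbitrary controller.** Let $\rho$ be the actual state at time $t_f-s$. Let $E_s$ be the projector on $|{\uparrow}\rangle$ evolved back to that time by the kick-free evolution. Conditioning first on the time of the last kick, and then on the absence of kicks after $t_f-s$, gives

$$\varepsilon\ge\int_0^S\Gamma_\uparrow e^{-\Gamma_\uparrow s}\,\mathrm{Tr}[E_s\mathcal K\rho]\,ds,\qquad \mathrm{Tr}[E_s\rho]\le e^{\Gamma_\uparrow s}\varepsilon, \tag{S2}$$

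for any $S\le t_f$. Averaging over the four Pauli operators depolarises the spin, so

$$2\mathcal K\rho=4\big(\tfrac{\mathbb 1}{2}\otimes\rho_{\mathcal R}\big)-\rho-\sigma_z\rho\sigma_z .$$

Let $p(s)$ be the kick-free final polarisation obtained from $\frac{\mathbb 1}{2}\otimes\rho_{\mathcal R}$. Using $E_s\le1$ on the last term, we find $\mathrm{Tr}[E_s\mathcal K\rho]\ge\frac12-p(s)-\frac12e^{\Gamma_\uparrow s}\varepsilon$. Hence

$$\varepsilon\,\big(1+\tfrac12\Gamma_\uparrow S\big)\ge\Gamma_\uparrow\int_0^Se^{-\Gamma_\uparrow s}\big[\tfrac12-p(s)\big]\,ds. \tag{S3}$$

Take $S=1/[16(\Lambda+\Gamma_\downarrow)]$. Then $\Gamma_\uparrow S\le1/16$, and Eq. (S1) gives $p(s)\le\frac12\sqrt{s/S}$. The integral is at least $e^{-1/16}S/6$, so $\varepsilon\ge\Gamma_\uparrow/[106(\Lambda+\Gamma_\downarrow)]$. This is Eq. (3).

**Rotations of individual spins.** A coherent drive displaces the field and adds the Hamiltonian $\sum_jg_j\sigma_x^j$ or $\sum_jg_j\sigma_y^j$, with any desired amplitude. As in ensemble control [19], double commutators generate $\sum_jg_j^{2m+1}\sigma_{x,y}^j$ for all $m\ge0$. For distinct $g_j$, the Vandermonde determinant is nonzero and these operators span every $\sigma_{x,y}^j$.

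Any product of single-spin rotations is therefore a finite sequence of pulses, whose duration tends to zero as the amplitude grows. We treat such rotations as instantaneous. Both protocols are defined in this fast-control limit, and are approached arbitrarily closely at finite strength.

**Parity measurements through the hot resonator.** Besides its partner, each spin is assigned a probe qubit in the controller, with Pauli operator $Z_j$. For a real combination $\beta$ of the $Z_j$, consider the following step. Prepare the resonator in vacuum, displace it by $\beta$, wait a time $dt$, undo the displacement, and discard the field.

In the displaced frame $a\to a+\beta$. To first order in $dt$, terms linear in $a$ or $a^\dagger$ vanish on tracing out the vacuum. The spins and probes therefore undergo the channel $1+\mathcal L_\beta\,dt+O(dt^2)$, where

$$\mathcal L_\beta=-i\Big[\sum_j\big(\tfrac12\delta_j\sigma_z^j+g_j\beta\sigma_x^j\big),\,\cdot\,\Big]+\kappa_\text{int}(2n+1)\mathcal D[\beta]+\text{lattice terms}.$$

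Before and after each step, apply to each spin the same uniformly random element of $\{1,\sigma_x,\sigma_y,\sigma_z\}$ [20], drawn independently for each spin and step. Let $w_j=\pm1$ be the resulting sign of $\sigma_x^j$, and choose $\beta=\sum_jw_jb_jZ_j$. On averaging, the detunings and all terms coupling different $j$ vanish. Spins and probes form a finite-dimensional system, so as $dt\to0$ the repeated steps converge to the evolution generated by

$$\sum_j\Big\{-ig_jb_j[\sigma_x^jZ_j,\,\cdot\,]+\kappa_\text{int}(2n+1)b_j^2\,\mathcal D[Z_j]+\tfrac14\Gamma_\text{lat}\big(\mathcal D[\sigma_x^j]+\mathcal D[\sigma_y^j]\big)\Big\}. \tag{S4}$$

The spins now evolve independently, for any $N$. The lattice acts as Poisson-distributed Pauli kicks of total rate $\Gamma_\text{lat}/2$, which we call *faults*.

Run Eq. (S4) for a time $t_0$ with $gbt_0=\pi/4$. Without a fault, the Hamiltonian produces

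$$e^{-i\pi\sigma_xZ/4}=e^{-i\pi\sigma_x/4}\big(|0\rangle\langle0|+i\sigma_x|1\rangle\langle1|\big),$$

which is a probe-controlled $\sigma_x$ up to known local rotations. The losses commute with this gate. They only multiply the probe coherence by

$$\exp\Big[-\frac{\pi^2\kappa_\text{int}(2n+1)}{8g^2t_0}\Big],$$

and we choose $t_0$ to make this factor $3/5$.

Now prepare the probe in $|+\rangle$, apply the gate and a probe-controlled $\tilde\sigma_x$, and measure the probe in the $|\pm\rangle$ basis. This returns $Q_x$ with error probability $1/5$ and leaves its eigenstates unchanged, as in repetitive quantum-logic readout [21]. Rotations before and after give $Q_y$ and $Q_z$.

A *round* measures the three parities in turn. The mean number of faults per round is

$$\theta=\tfrac32\Gamma_\text{lat}t_0=\frac{3\pi^2}{4\ln(5/3)}\,\frac{(2n+1)^2}{C}<14.5\,\frac{(2n+1)^2}{C}.$$

**Cooling with an entangled partner.** The $Q_k$ commute and satisfy $Q_xQ_yQ_z=-1$. Their joint eigenstates are the four Bell states, and any two different Bell states agree on exactly one parity. Start with spin and partner maximally mixed, and let $W$ be odd. The protocol has three stages, timed to end at $t_f$ for every spin.

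1. Run $W$ rounds. Take majority votes $\bar Q_x$ and $\bar Q_y$, and set $\bar Q_z=-\bar Q_x\bar Q_y$. These values define a *reference* Bell state.
2. Run $W$ more rounds. Score each outcome $+1$ if it disagrees with $\bar Q_k$ and $-1$ otherwise. Let $M_k$ be the largest sum of the last $l$ scores of $Q_k$, over $0\le l\le W$. This is Page's cumulative-sum statistic [22].
3. Choose $k$ with the smallest $M_k$. Measure $\tilde\sigma_k$, and rotate the eigenstate $\sigma_k=\bar Q_k\tilde\sigma_k$ to $|{\downarrow}\rangle$.

The spin ends up excited exactly when $Q_k\ne\bar Q_k$ for the chosen $k$.

The initial state, the fault-free rounds and this failure event are all diagonal in the Bell basis. A fictitious Bell measurement after a single faulty round therefore does not change the failure probability. With at most one fault, we may treat the Bell state as a classical variable. It changes only in the faulty round, and all other rounds have independent readout errors.

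We need two elementary estimates. In fault-free rounds, the scores of a parity that agrees with the reference are $+1$ with probability $1/5$. Since $\mathbb E\,4^{\text{score}}=1$, the maximal inequality for martingales shows that their statistic $M$ obeys $\Pr(M\ge m)\le4^{-m}$. For a parity that disagrees, the sum $S_l$ of $l$ scores obeys $\mathbb E\,2^{-S_l}=(4/5)^l$. For independent $M$ and $S_l$, and any $d\ge0$, it follows that

$$\Pr(M+d\ge S_l)\le\mathbb E\min\big(1,4^{d-S_l}\big)\le\mathbb E\,2^{d-S_l}=2^d(4/5)^l. \tag{S5}$$

There are three cases.

*Two or more faults.* This has probability at most $(2W\theta)^2/2$.

*At most one fault, and none in stage 2.* The Bell state is constant during stage 2. If it equals the reference, every choice succeeds. Otherwise one parity agrees and two disagree. Failure requires the statistic of the agreeing parity to reach that of a disagreeing one, which is at least $S_W$. By Eq. (S5) with $d=0$, this has probability at most $2(4/5)^W$.

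*One fault, in stage 2, followed by $l$ complete rounds.* Each majority vote fails with probability at most $\mathbb E\,2^{-S_W}$, so the reference is wrong with probability at most $2(4/5)^W$. Suppose that it is right. If the final Bell state equals the reference, every choice succeeds. Otherwise, one parity agrees with the reference both before and after the fault. Its statistic exceeds that of its fault-free scores by at most 1, whatever was recorded in the faulty round. Each of the other two statistics is at least the sum $S_l$ of its last $l$ scores. Equation (S5) with $d=1$ bounds the failure probability by $\min[1,4(4/5)^l]$.

A given round contains a fault with probability at most $\theta$, and

$$\sum_{l\ge0}\min\big[1,4(4/5)^l\big]=7+20\,(4/5)^7<11.2 .$$

The last two cases are disjoint, so altogether

$$\varepsilon\le11.2\,\theta+2(4/5)^W+2W^2\theta^2 .$$

Taking for $W$ the smallest odd integer above $9\ln C$ gives $(4/5)^W\le C^{-2}$ and proves Eq. (4).

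**Effect of one additional spin on rare events.** The proof of Eq. (5) uses the following comparison. Take any system containing the resonator, evolving for a time $s$, and an event described by an operator $0\le F\le1$ on that system. Let $P_-$ be its probability. Let $P_+$ be its probability when one more spin is coupled to the resonator with strength $g$, starting in an uncorrelated pure state and having no lattice relaxation. With $\mu=g^2/(n\kappa_\text{int})$, we claim that

$$P_+^2\le2e^{\mu s}P_-,\qquad P_-^2\le e^{\mu s}P_+ . \tag{S6}$$

For the first inequality, evolve $F$ backwards into $A_t$ with the extra spin present, and average in $\frac{\mathbb 1}{2}\otimes\omega_t$, where $\omega_t$ evolves without it. For the second, evolve $F$ backwards without the spin, and average in the state that evolves with it. In both cases set $v=\langle A_t^2\rangle$ and $V=[a,A_t]$.

Operators of the extra spin can be moved cyclically in the first case, and commute with $A_t$ and $V$ in the second. The identity $\mathcal L^\dagger(A^2)-\{A,\mathcal L^\dagger A\}=\sum_J[J,A]^\dagger[J,A]$ then gives, in both cases,

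$$\dot v\ge\kappa_\text{int}\big[(n+1)\langle V^\dagger V\rangle+n\langle VV^\dagger\rangle\big]-2g\big|\langle\sigma_+A_tV\rangle+\langle VA_t\sigma_+\rangle\big| .$$

By Cauchy–Schwarz, the last two averages have moduli at most $\sqrt{v_1\langle V^\dagger V\rangle}$ and $\sqrt{v_2\langle VV^\dagger\rangle}$. Here $v_1=\langle\sigma_+A_t^2\sigma_-\rangle$ and $v_2=\langle\sigma_-A_t^2\sigma_+\rangle$ sum to $v$. Completing the squares gives $\dot v\ge-\mu v$. Instantaneous channels cannot decrease $v$, because $\Phi^\dagger(A^2)\ge(\Phi^\dagger A)^2$ [18].

In the first case, $v$ starts at no less than $P_+^2/2$, since a pure spin state is bounded by $\mathbb 1$, and ends at $\langle F^2\rangle\le P_-$. In the second, it starts at no less than $P_-^2$ and ends at no more than $P_+$. This proves Eq. (S6).

**Lower bound without entanglement.** Switch off the lattice relaxation of the chosen spin during the last time $s$. Consider a pure spin state $\psi$, the orthogonal state $\psi^\perp$, and a state $\chi$ of $\mathcal R$. Let $q_0$ be the probability that $\psi\otimes\chi$ ends in $|{\uparrow}\rangle$, and $q_1$ the probability that $\psi^\perp\otimes\chi$ ends in $|{\downarrow}\rangle$. Thus $q_0$ is the chance of spoiling a good state and $q_1$ the chance of repairing a bad one. We show that

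$$q_1\le(2e^{\mu s})^{5/8}\,q_0^{1/8}. \tag{S7}$$

Imagine running the same controller with two identical copies of the spin, the first starting in $\psi$ and the second in $\psi^\perp$. The dynamics commutes with their exchange, so the singlet population keeps its initial value $1/2$ [23]. In terms of the final populations $\pi_{\downarrow\uparrow}$ and $\pi_{\uparrow\downarrow}$, the singlet population is at most $\frac12(\sqrt{\pi_{\downarrow\uparrow}}+\sqrt{\pi_{\uparrow\downarrow}})^2$. Hence $1-\pi_{\downarrow\uparrow}\le2\sqrt{\pi_{\uparrow\downarrow}}$, and

$$\Pr(\text{second ends}\downarrow)\le2\sqrt{\Pr(\text{first ends}\uparrow)} .$$

Treating each copy in turn as the extra spin, Eq. (S6) gives

$$q_1^2\le e^{\mu s}\Pr(\text{second ends}\downarrow),\qquad \Pr(\text{first ends}\uparrow)^2\le2e^{\mu s}q_0 .$$

These three inequalities combine into Eq. (S7).

Now suppose that the actual state at $t_f-s$ is separable, that is, a mixture of states $\psi\otimes\chi$. Denote averages over this mixture by a bar. Then $\frac{\mathbb 1}{2}\otimes\rho_{\mathcal R}$ is the same mixture of the states $\frac12(\psi+\psi^\perp)\otimes\chi$, and its final polarisation without lattice relaxation is $\bar q_1-\bar q_0$.

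Restoring the term $\Gamma_\text{phon}\mathcal D[\sigma_-]$ changes any probability by at most $\Gamma_\text{phon}s$. Equations (S2) and (S7), with the concavity of $q^{1/8}$, therefore give

$$p(s)\le(2e^{\mu s})^{5/8}\big(e^{\Gamma_\uparrow s}\varepsilon+\Gamma_\text{phon}s\big)^{1/8}+2\Gamma_\text{phon}s .$$

Take $S=\ln C/(6\mu)$, so that $\Gamma_\uparrow S=2n^2\ln C/(3C)$. We may assume $\varepsilon\le n^2\ln C/(3C)$, since otherwise Eq. (5) already holds. Then $p(s)=O(C^{-1/48}\ln^{1/8}C)$, uniformly over $s\le S$ and over controllers. Equation (S3) gives $\varepsilon\ge(1-o(1))\,\Gamma_\uparrow S/2$, which is Eq. (5).

**Cooling by readout and feedback.** Rotate the equilibrium polarisation onto $x$ and apply rapid $\pi_x$ pulses. Divide time into slots of length $t_c$, and draw independent uniform signs $w_{km}$ for spin $k$ and slot $m$. When $w_{km}=-1$, enclose the slot between $\pi_z$ pulses on spin $k$. In the frame of the pulses,

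$$H=\tfrac12\sum_kg_kw_{km}\sigma_x^k\,(a+a^\dagger),$$

and the lattice term is that of Eq. (S4). Each $\sigma_x^k$ is then a classical variable $x_k(t)=\pm1$ that flips at rate $\Gamma_\text{lat}/4$, independently of the signs. In particular, no spin ever becomes entangled.

Given the $x_k(t)$, the resonator is linear and is driven by the force $f=\frac12\sum_kg_kw_{km}x_k$. Its mean field $-ih$ obeys $\dot h+\kappa h/2=f$. All inputs are at temperature $T$, so the output noise is white. The recorded quadrature is

$$\sqrt{\kappa_\text{ext}(1-\alpha)}\;h(t)+\xi(t),$$

where $\xi$ is Gaussian, with $\langle\xi(t)\xi(t')\rangle=\frac12(n+\frac12+n_\text{amp})\,\delta(t-t')$.

On each slot, with time measured from its centre, define

$$\varphi(t)=1-\frac{\cosh(\kappa t/2)}{\cosh(\kappa t_c/4)},\qquad I=\int\varphi\,dt\ge t_c-\frac4\kappa .$$

This function is non-negative, vanishes at both ends, and satisfies $\kappa^2\varphi/4-\ddot\varphi=\kappa^2/4$. Integration by parts gives

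$$\int\Big(\frac\kappa2\varphi-\dot\varphi\Big)h\,dt=\int\varphi f\,dt,\qquad \int\Big(\frac\kappa2\varphi-\dot\varphi\Big)^2dt=\frac{\kappa^2I}{4}.$$

Filtering the record with $\kappa\varphi/2-\dot\varphi$ thus removes all memory between slots.

To read spin $j$, multiply the filtered value of slot $m$ by $w_{jm}$, sum over the last $L$ slots, and divide by $\frac12\sqrt{\kappa_\text{ext}(1-\alpha)}\,g_jLI$. If $x_j$ does not flip during the time $t_r=Lt_c$, the result is

$$x_j+\sum_{k\ne j}\sum_mw_{jm}w_{km}c_{km}+\zeta,\qquad |c_{km}|\le\frac{g_k}{g_jL}.$$

The coefficients $c_{km}$ depend only on the trajectories $x_k(t)$. The noise $\zeta$ is an independent Gaussian of variance

$$\frac{\kappa^2(n+\frac12+n_\text{amp})}{2\kappa_\text{ext}(1-\alpha)g_j^2LI}.$$

Conditioned on all trajectories, the products $w_{jm}w_{km}$ are independent uniform signs. Since $\cosh\lambda\le e^{\lambda^2/2}$, the total deviation from $x_j$ has a moment generating function at most $e^{\lambda^2/(2\Gamma_\text{read}t_r)}$, with $\Gamma_\text{read}$ given by Eq. (7). By the Chernoff bound, the sign of the result is wrong with probability at most $e^{-\Gamma_\text{read}t_r/2}$.

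Rotating the inferred state to $|{\downarrow}\rangle$ leaves

$$\varepsilon\le\tfrac14\Gamma_\text{lat}t_r+e^{-\Gamma_\text{read}t_r/2}.$$

Choosing $t_r=(2/\Gamma_\text{read})\ln X$, rounded up to a whole number of slots, gives Eq. (6).
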